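\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\bigo}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}

\title{Sharp mean-square stability bounds for explicit stabilized\\ integrators of stiff stochastic differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The mean-square stability of the SK-ROCK method was established in [A. Abdulle, I. Almuslimani, and G. Vilmart, SIAM/ASA J. Uncertain. Quantif., 6(2), 2018] for small damping and many stages, and conjectured for all parameters. We prove this conjecture, on a longer interval, and extend it to systems with symmetric linear drift and nonlinear noncommutative noise. After a change of one coefficient, the mean-square and deterministic stability lengths are exactly equal. We then solve the corresponding optimization problem at higher order. With $s$ drift evaluations and a bounded number of diffusion evaluations, the largest mean-square stability length is asymptotically $C_1s^2$ for strong order one and $C_2s^2$ for weak order two, where $C_1\simeq0.898$ and $C_2\simeq0.768$ are given by explicit equations. Both bounds are asymptotically attained by derivative-free schemes for general It\^o systems. The length of the S-ROCK2 method is about $0.42\,s^2$.
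\end{abstract}

\section{Introduction}

Let $X(t)\in\R^d$ solve the It\^o stochastic differential equation (SDE)
\begin{equation}\label{eq:sde}
dX=f(X)\,dt+\sum_{r=1}^m g^r(X)\,dW_r,\qquad X(0)=X_0,
\end{equation}
with globally Lipschitz coefficients and independent Wiener processes $W_r$. When the drift is stiff, an explicit stabilized method spends $s$ evaluations of $f$ on each step in order to allow a stepsize $h$ proportional to $s^2$. Its efficiency is measured by the mean-square stability length $L$, defined in \eqref{eq:L} below. Without noise, the best possible length is $2s^2$ at order one and about $0.82\,s^2$ at order two. The extremal polynomials are those of Chebyshev and Zolotarev, respectively \cite{HaW96,Bog05}.

With noise, the S-ROCK methods \cite{AbC08,AbL08} rely on strong damping and reach $L\simeq0.33\,s^2$ for It\^o equations. The weak second order method S-ROCK2 \cite{AVZ13}, which also has a version of strong order one, reaches $L\simeq0.42\,s^2$. Other stabilized schemes of these orders can be found in \cite{KoB12,KoB13,TaX19}.

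The closest work to ours is that of Abdulle, Almuslimani and Vilmart \cite{AAV18}. Their SK-ROCK method has weak order one and strong order $1/2$, and its length $L\simeq(2-\frac43\eta)s^2$ is close to the deterministic optimum when the damping $\eta$ is small. Their stability theorem \cite[Theorem 3.2]{AAV18} assumes $\eta\le\eta_0$ and $s\ge s_0$, with unspecified thresholds. The undamped case is treated separately, and the statement for all $s$ and $\eta$ is conjectured in \cite[Remark 3.6]{AAV18}. The question is a practical one, since the experiments of that paper use both very few stages and values of $\eta$ up to $10$. The later analyses for stochastic PDEs \cite{ABV23,HXT26} also work with small damping. A variant of strong order one is suggested on numerical grounds in \cite[Remark 4.3]{AAV18}. Its stability function has degree $2s$, so that its constant is at most $1/2$ in terms of drift evaluations.

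Our first result, Theorem \ref{thm:skrock}, proves the conjecture. It also shows that, at the lowest order, noise need not shorten the stability interval at all. It is natural to ask whether the same is true at higher order. Our second result, Theorem \ref{thm:opt}, shows that it is not, and determines the optimal constants $\lim L/s^2$:
\begin{center}
\begin{tabular}{lccc}
\hline
order & without noise & S-ROCK2 & optimum with noise\\
\hline
strong order one & $2$ & $0.42$ & $C_1\simeq0.898$\\
weak order two & $0.82$ & $0.42$ & $C_2\simeq0.768$\\
\hline
\end{tabular}
\end{center}
The optimal stability functions are generated by planar curves: an arc of a circle for $C_1$, and an arc of an Euler elastica for $C_2$.

Section \ref{sec:methods} recalls SK-ROCK and defines the higher order schemes. Section \ref{sec:stab} treats the stability of SK-ROCK, and Section \ref{sec:conv} the convergence of the new schemes. The optimal constants are derived in Section \ref{sec:opt}.

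\section{Second kind Chebyshev methods}\label{sec:methods}

Applied to the test equation
\begin{equation}\label{eq:test}
dX=\lambda X\,dt+\mu X\,dW,\qquad X(0)=1,
\end{equation}
the methods considered here give $X_1=R(p,q)X_0$, where $p=\lambda h$, $q=\mu\sqrt h$, and $R$ is a polynomial with random coefficients. For real $\lambda$, the exact solution is mean-square stable if and only if $|q|^2<-2p$. As in \cite{AbL08,AAV18}, the stability length is
\begin{equation}\label{eq:L}
L=\sup\big\{l\ge0\ ;\ \IE|R(p,q)|^2<1\text{ for all }p\in(-l,0),\ q\in\R\text{ with }q^2<-2p\big\}.
\end{equation}
We write $\Delta W_r=W_r(h)$ and, for \eqref{eq:test}, $\xi=W(h)/\sqrt h$. The Chebyshev polynomials of the first and second kind are denoted by $T_s$ and $U_{s-1}=T_s'/s$.

\paragraph{The SK-ROCK method.}
For $s\ge1$ and $\eta\ge0$, let $\omega_0=1+\eta/s^2$ and $\omega_1=T_s(\omega_0)/T_s'(\omega_0)$. With $Q=\sum_rg^r(X_0)\Delta W_r$, the method of \cite{AAV18} is
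\begin{equation}\label{eq:skrock}
\begin{aligned}
K_0&=X_0,\qquad K_1=X_0+\mu_1hf(X_0+\nu_1Q)+\kappa_1Q,\\
K_i&=\mu_ihf(K_{i-1})+\nu_iK_{i-1}+\kappa_iK_{i-2},\quad 2\le i\le s,\qquad X_1=K_s.
\end{aligned}
\end{equation}
Here $\mu_1=\omega_1/\omega_0$, $\kappa_1=s\mu_1$ and, for $i\ge2$,
$$
\nu_i=2\omega_0T_{i-1}(\omega_0)/T_i(\omega_0),\qquad\mu_i=\mu_1\nu_i,\qquad\kappa_i=1-\nu_i.
$$
The original choice of $\nu_1$ is $s\omega_1/2$, but we keep this coefficient free. For \eqref{eq:test} and $x=\omega_0+\omega_1p$, the Chebyshev recurrence gives, as in \cite[Lemma 3.1]{AAV18},
$T_i(\omega_0)K_i=T_i(x)X_0+s\omega_1U_{i-1}(x)(1+\nu_1p/s)Q$. Hence
\begin{equation}\label{eq:AB}
\IE|R|^2=A(p)^2+B(p)^2|q|^2,\quad A(p)=\frac{T_s(\omega_0+\omega_1p)}{T_s(\omega_0)},\quad B(p)=\Big(1+\frac{\nu_1p}{s}\Big)A'(p).
\end{equation}
The deterministic stability interval, on which $|A|\le1$, is $[-\ell,0]$ with $\ell=2\omega_0/\omega_1$.

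\paragraph{A family of higher order methods.}
Let $s\ge5$ and $l>0$. Let $A,B,D$ be real polynomials with $A(0)=1$, $\deg A\le s-3$ and $\deg B,\deg D\le s-4$. They will be chosen in Section \ref{sec:opt}. Define coefficients by
$$
\Big(\frac{A(p)-1}{p},\ B(p)-\frac p2D(p),\ D(p)\Big)=\sum_{i=0}^{s-3}(\alpha_i,\beta_i,\gamma_i)\,U_i\Big(1+\frac{2p}{l}\Big),
$$
$$
\hat\beta_i=\sum_{j=i}^{s-3}(j-i+1)\beta_j,\qquad \hat\gamma=\frac2l\sum_{i=1}^{s-3}i\hat\beta_i^2 .
$$
Let $I_{j,r}=\int_0^hW_j\,dW_r$, and let $\zeta_1,\dots,\zeta_m$ be independent symmetric signs, independent of $W$. Put
$$
P_r=\sum_jg^j(X_0)I_{j,r},\qquad P=\sqrt{h/2}\,\sum_jg^j(X_0)\zeta_j,\qquad \hat X=X_0+\tfrac h2f(X_0),
$$
\begin{align*}
\hat Q={}&\frac12\sum_r\big(g^r(X_0+P_r)-g^r(X_0-P_r)\big)\\
&+\frac12\sum_r\big(g^r(\hat X+P)+g^r(\hat X-P)-2g^r(X_0)\big)\Delta W_r\\
&+\big(\tfrac14-\hat\gamma\big)h\big(f(X_0+Q)-2f(X_0)+f(X_0-Q)\big).
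\end{align*}
Starting from $Y_{s-1}=Y_{s-2}=0$, the method computes, for $i=s-3,\dots,0$,
\begin{equation}\label{eq:new}
Y_i=2Y_{i+1}-Y_{i+2}+\frac{4h}{l}\big(f(X_0+Y_{i+1})-f(X_0)\big)+\alpha_ihf(X_0)+\beta_iQ+\gamma_i\hat Q,
\end{equation}
and returns $X_1=X_0+Y_0$. One step costs $s$ evaluations of $f$ and five of each $g^r$. The differences of $g^r$ are taken from the derivative-free Milstein--Talay method of \cite{AVZ13}. The second difference of $f$ is used as in \cite[Section 5]{AAV18}, and \eqref{eq:new} is a nonlinear form of Clenshaw's recurrence \cite{Cle55}.

For \eqref{eq:test} we have $\hat Q=\frac12\big(q^2(\xi^2-1)+pq\xi\big)X_0$. A recurrence $Y_i=2yY_{i+1}-Y_{i+2}+G_i$ with zero starting values has the solution $Y_0=\sum_iU_i(y)G_i$. Therefore
\begin{equation}\label{eq:ABD}
\begin{aligned}
R&=A(p)+B(p)q\xi+\tfrac12D(p)q^2(\xi^2-1),\\
\IE|R|^2&=A(p)^2+B(p)^2|q|^2+\tfrac12D(p)^2|q|^4\qquad(p\in\R,\ q\in\IC).
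\end{aligned}
\end{equation}

\section{Mean-square stability analysis of SK-ROCK}\label{sec:stab}

The main result of this section holds without any restriction on the stage number or the damping.

\begin{theorem}\label{thm:skrock}
Let $s\ge1$ and $\eta\ge0$, and consider \eqref{eq:skrock} in one of the two cases
$$
\text{(i)}\ \ \nu_1=\frac{s\omega_1}2,\quad \ell_*=\frac{4-2/\omega_0}{\omega_1};\qquad\qquad
\text{(ii)}\ \ \nu_1=\frac{s\omega_1}{2\omega_0},\quad \ell_*=\ell=\frac{2\omega_0}{\omega_1}.
$$
Then $\IE|R(p,q)|^2\le1$ for all $p\in[-\ell_*,0]$ and all $q\in\IC$ with $|q|^2\le-2p$, and
\begin{equation}\label{eq:size}
\ell_*\ge\max\big(2/\omega_1,\ (2-\tfrac43\eta)s^2\big).
\end{equation}
If $\eta>0$, then $\ell_*\le L\le\ell$, and (ii) is the only choice of $\nu_1$ for which $L=\ell$.
\end{theorem}

Case (i), restricted to $p\ge-2/\omega_1$, is the conjecture of \cite{AAV18}. The proof rests on a damped version of the identity $T_s^2+(1-x^2)U_{s-1}^2=1$. We obtain it from an auxiliary function of Sonin type, see \cite[Section 7.3]{Sze75}.

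\begin{lemma}\label{lem:sonin}
For all $s\ge1$ and $\eta\ge0$, the polynomial $A$ in \eqref{eq:AB} satisfies
$$
A(p)^2-2p\,(1+p/\ell)\,A'(p)^2\le1,\qquad -\ell\le p\le0 .
$$
\end{lemma}

\begin{proof}
Write $T=T_s$ and $c=\omega_1/\omega_0$. In the variable $x=\omega_0+\omega_1p$, the claim is that the even polynomial
$$
G(x)=T(x)^2+c(\omega_0^2-x^2)T'(x)^2
$$
is at most $G(\omega_0)$ on $[0,\omega_0]$. The equation $(1-x^2)T''-xT'+s^2T=0$ gives $G'=2T'H$ with
$$
H=T-cxT'+c(\omega_0^2-x^2)T''=c(\omega_0^2-1)T''-(cs^2-1)T .
$$
The first expression shows that $H(\omega_0)=0$. The second then shows that $cs^2\ge1$.

Let $x_1>\dots>x_s$ be the zeros of $T$. For $x>x_1$, both $T$ and $T'$ are positive, and $T''/T=\sum_{i\ne j}(x-x_i)^{-1}(x-x_j)^{-1}$ is nonincreasing. So $H/T$ is nonincreasing there. Since it vanishes at $\omega_0$, we get $G'\ge0$ on $(x_1,\omega_0]$, and $G\le G(\omega_0)$ on $[x_1,\omega_0]$.

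For $0\le x\le x_1$ we use $(1-x^2)T'^2=s^2(1-T^2)$. It yields $T'(x)^2\le s^2/(1-x_1^2)=T'(x_1)^2$, and then
$$
G(x)=cs^2-(cs^2-1)T(x)^2+c(\omega_0^2-1)T'(x)^2\le cs^2+c(\omega_0^2-1)T'(x_1)^2=G(x_1).
$$
As $G(x_1)\le G(\omega_0)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:skrock}]
We have $2\le4-2/\omega_0\le2\omega_0$, so that $2/\omega_1\le\ell_*\le\ell$. By \eqref{eq:AB} and Lemma \ref{lem:sonin}, the bound on $\IE|R|^2$ holds for every $p\in[-\ell,0]$ with $(1+\nu_1p/s)^2\le1+p/\ell$. In case (ii), $\nu_1/s=1/\ell$ and this is true on all of $[-\ell,0]$. In case (i), it is equivalent to $0\le-\omega_1p\le4-2/\omega_0$.

For the second bound in \eqref{eq:size} we may assume $\eta\le3/2$. Put $\eps=\eta/s^2$ and $d_j=1-x_j$. Then $\sum d_j^{-1}=T_s'(1)=s^2$ and $\sum d_j^{-2}=T_s'(1)^2-T_s''(1)=(2s^4+s^2)/3$. The Cauchy--Schwarz inequality gives
$$
\frac1{\omega_1}=\sum_j\frac1{d_j+\eps}\ge\frac{(\sum d_j^{-1})^2}{\sum(d_j+\eps)d_j^{-2}}=\frac{s^2}{1+\eps/3+2\eta/3}.
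$$
Since $\eps\le2$, we have $4-2/\omega_0\ge2(1+\eps/3)$. Hence $\ell_*\ge2s^2/(1+2\eta/3)\ge(2-\frac43\eta)s^2$.

Now let $\eta>0$, $p\in(-\ell_*,0)$ and $|q|^2<-2p$. If $B(p)\ne0$, then $\IE|R|^2<A^2-2pB^2\le1$. If $B(p)=0$, then $\IE|R|^2=A(p)^2<1$. Thus $L\ge\ell_*$, while $L\le\ell$ follows from the case $q=0$. Finally, $|A(-\ell)|=1$ and $A'(-\ell)\ne0$. So $L=\ell$ forces $B(-\ell)=0$, that is, $\nu_1=s/\ell$.
\end{proof}

The scalar estimate carries over to systems in which the noise is nonlinear and does not commute with the drift. The next result is a discrete counterpart of It\^o's formula for $\IE|X(t)|^2$.

\begin{corollary}\label{cor:systems}
Let $s\ge1$, $\eta>0$, and let $\nu_1$ be as in (i) or (ii). Let $f(x)=\Lambda x$, where $\Lambda$ is symmetric and $h\Lambda$ has its spectrum in $[-2/\omega_1,0)$. Set $\Gamma(p)=-2p/(1-A(p)^2)$ and $\|x\|_h^2=x^T\Gamma(h\Lambda)x$. Then
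$$
\IE\|X_{n+1}\|_h^2\le\IE\|X_n\|_h^2+h\,\IE\Big(2X_n^T\Lambda X_n+\sum_r|g^r(X_n)|^2\Big).
$$
In particular, if $2x^T\Lambda x+\sum_r|g^r(x)|^2\le-\gamma|x|^2$ for some $\gamma>0$ and all $x$, then $\IE|X_n|^2$ tends to zero geometrically.
\end{corollary}

\begin{proof}
Here $X_1=A(h\Lambda)X_0+B(h\Lambda)Q$. Given $X_0$, the vector $Q$ has mean zero and second moment $h\sum_r|g^r(X_0)|^2$. On the spectrum of $h\Lambda$ we have $0<\Gamma<\infty$ and $\Gamma A^2=\Gamma+2p$, and Theorem \ref{thm:skrock} gives $\Gamma B^2\le1$. Expanding $\|X_1\|_h^2$ proves the inequality. The decay follows from the equivalence of $\|\cdot\|_h$ and $|\cdot|$.
\end{proof}

\section{Convergence analysis}\label{sec:conv}

For the scheme \eqref{eq:new}, the order conditions for the test equation imply the same order for general nonlinear systems. These conditions are, as $p\to0$,
\begin{align}
A&=1+p+\bigo(p^2),& B&=1+\bigo(p),& D&=1+\bigo(p),\label{eq:oc1}\\
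A&=1+p+\tfrac12p^2+\bigo(p^3),& B&=1+p+\bigo(p^2),& D&=1+\bigo(p).\label{eq:oc2}
\end{align}

\begin{theorem}\label{thm:conv}
Let $f$ and $g^r$ be globally Lipschitz, and let $f$, $g^r$ and the test function $\phi$ be smooth with derivatives of polynomial growth. Fix $s,l,A,B,D$. If \eqref{eq:oc1} holds, the scheme \eqref{eq:new} satisfies $(\IE|X(nh)-X_n|^2)^{1/2}=\bigo(h)$, uniformly for bounded $nh$. If \eqref{eq:oc2} holds, then also $\IE\phi(X(nh))-\IE\phi(X_n)=\bigo(h^2)$.
\end{theorem}

\begin{proof}
We use Milstein's convergence theorems \cite[Chapters 1 and 2]{MiT04}, see also \cite{TrZ13} for local error constants of polynomial growth. For a scheme with bounded moments, they state the following. A local error with mean $\bigo(h^2)$ and root mean square $\bigo(h^{3/2})$ gives strong order one, and a local weak error $\bigo(h^3)$ gives weak order two.

The Lipschitz bounds give $|X_1-X_0-Q|\le Mh(1+|X_0|)$, where all moments of $M$ are bounded for $h\le1$. Since $\IE Q=0$, the moments of $X_n$ are bounded by \cite[Lemma 2.2, p.~102]{MiT04}.

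For the local errors, fix $\xi_r=\Delta W_r/\sqrt h$, $I_{j,r}/h$ and $\zeta_r$, and expand
$$
X_1=X_0+\sum_{j=1}^5h^{j/2}E_j+\bigo(h^3).
$$
Remainders are understood in all moments, with constants of polynomial growth in $X_0$. The scheme is unchanged if $\sqrt h$, $\xi$ and $\zeta$ all change sign, so $E_j$ has parity $(-1)^j$ in $(\xi,\zeta)$. The map $(W,\zeta)\mapsto(-W,-\zeta)$ preserves the law and fixes $I_{j,r}$. Hence only integer powers of $h$ occur in the expansions of $\IE X_1$ and $\IE\phi(X_1)$. Under \eqref{eq:oc1},
$$
E_1=\sum_rg^r\xi_r,\qquad E_2=f+\sum_{j,r}(g^r)'g^jI_{j,r}/h ,
$$
with all functions evaluated at $X_0$. These are the terms of the Milstein scheme, and $\IE E_3=0$. This proves the local estimates for strong order one.

Assume now \eqref{eq:oc2}. Since $U_i(1)=i+1$, we have $Y_i=\hat\beta_iQ+\bigo(h)$, and so
$$
h\big(f(X_0+Y_i)-f(X_0)\big)=hf'Y_i+\tfrac h2\hat\beta_i^2f''(Q,Q)+\bigo(h^{5/2}).
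$$
The quadratic terms contribute $\hat\gamma hf''(Q,Q)$ to $Y_0$, and the last term of $\hat Q$ contributes $(\frac14-\hat\gamma)hf''(Q,Q)$. Both $(A-1)/p$ and $B-pD/2$ equal $1+p/2+\bigo(p^2)$, and $\IE I_{j,r}=0$. Writing $\mathcal L$ for the generator of \eqref{eq:sde}, we find
\begin{align*}
\IE(E_3\,|\,W)&=\frac12\sum_r\big(f'g^r+\mathcal Lg^r\big)\xi_r,\\
\IE E_4&=\frac12f'f+\frac14\sum_rf''(g^r,g^r)=\frac12\mathcal Lf .
\end{align*}
Up to $\bigo(h^3)$, the quantity $\IE\phi(X_1)$ depends only on $E_1$, $E_2$, $\IE(E_3E_1^T)$ and $\IE E_4$. These coincide with their values for the Milstein--Talay scheme
$$
X_0+\sqrt hE_1+hE_2+\frac h2\sum_r(f'g^r+\mathcal Lg^r)\Delta W_r+\frac{h^2}2\mathcal Lf,
$$
whose local weak error is $\bigo(h^3)$, see \cite[Section 2.1]{MiT04}.
\end{proof}

For weak approximation alone, the $I_{j,r}$ may be replaced by the usual simplified random variables \cite[Section 2.1]{MiT04}.

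\section{Optimal stability domains at higher order}\label{sec:opt}

Fix an integer $n\ge2$. Let $\mathcal M_s$ be the class of methods for which $R(p,q)$ has degree at most $s$ in $p$ and at most $n$ in $q$. The coefficients of $R$ may be any real random variables with finite moments whose joint law with $\xi$ does not depend on $h$. This class contains the explicit stochastic Runge--Kutta methods with $s$ drift evaluations and $n$ diffusion evaluations, as well as \eqref{eq:new}. We impose the standard local conditions for strong order one and weak order two only on the test equation, with real $\lambda,\mu$:
\begin{align}
&\big(\IE|X_1-X(h)|^2\big)^{1/2}=\bigo(h^{3/2}),\tag{O$_1$}\\
&\IE X_1^j-\IE X(h)^j=\bigo(h^3),\qquad j=1,2,3,4.\tag{O$_2$}
\end{align}
Let $L_s^{(i)}$ be the supremum of $L$ over the methods in $\mathcal M_s$ that satisfy (O$_i$).

Define $\theta\in(0,\pi/2)$ and $C_1$ by
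\begin{equation}\label{eq:C1}
\theta-\sin\theta\cos\theta=\sqrt2\sin^2\theta,\qquad C_1=2\sin^2\theta/\theta^2 .
\end{equation}
For $0\le k\le1/\sqrt2$ and $0\le\varphi\le\pi$, let $\bar\psi=2\arcsin(k\sin\varphi)$ and
\begin{equation}\label{eq:ell}
\tau=\int_0^\varphi\frac{d\alpha}{\sqrt{1-k^2\sin^2\alpha}},\qquad
\bar x=\int_0^\varphi\frac{1-2k^2\sin^2\alpha}{\sqrt{1-k^2\sin^2\alpha}}\,d\alpha .
\end{equation}
We show in Lemma \ref{lem:exist} that the system
\begin{equation}\label{eq:C2}
\frac{\bar x^2}{\sqrt2}+2k\bar x\cos\varphi=\sin\bar\psi,\qquad
\bar x^3+2\sqrt2\,k\bar x^2\cos\varphi+\bar x\cos\bar\psi=\tau
\end{equation}
has a solution with $0<k<1/\sqrt2$ and $\pi/2<\varphi<\pi$. For any such solution, set $C_2=2\bar x^2/\tau^2$. The theorem shows in particular that this value does not depend on the solution chosen.

\begin{theorem}\label{thm:opt}
For $i=1,2$,
$$
\lim_{s\to\infty}L_s^{(i)}/s^2=C_i .
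$$
Moreover, let $0<C<C_i$. There is $\delta>0$ such that, for every large $s$, some scheme \eqref{eq:new} with $s$ drift evaluations has strong order one, has weak order two if $i=2$, and satisfies
\begin{equation}\label{eq:damped}
\IE|R(p,q)|^2\le1-\delta\min(1,|p|^3),\qquad -Cs^2\le p\le0,\quad q\in\IC,\quad|q|^2\le-2p .
\end{equation}
\end{theorem}

\begin{remark}
Solving the equations numerically gives $\theta\simeq1.4874$ and $C_1\simeq0.8977$, and
$$
k^2\simeq0.3144,\quad\varphi\simeq2.6025,\quad\tau\simeq2.8977,\quad\bar x\simeq1.7954,\quad C_2\simeq0.7678 .
$$
These decimal values are not used in the proofs. The theorem is asymptotic in $s$. It does not identify the best method for a given $s$, and we do not study the propagation of round-off errors in \eqref{eq:new}.
\end{remark}

\subsection{Stability functions generated by planar curves}

On the boundary $p=-u^2/2$, $q=u$ of the exact stability domain, \eqref{eq:ABD} is the squared length of the vector $(A,uB,u^2D/\sqrt2)$. We produce vectors of length one by composing rotations, as is done for bounded polynomials in quantum signal processing \cite{LYC16}. Given a smooth real function $\psi(t)$, let $v(t,u)=(a,b,c)$ solve
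\begin{equation}\label{eq:roll}
\dot a=-ub\cos\psi,\qquad\dot b=u(a\cos\psi-c\sin\psi),\qquad\dot c=ub\sin\psi,\qquad v(0,u)=(1,0,0).
\end{equation}
This system describes a ball rolling along a planar curve with tangent angle $\psi$. The link between optimal rolling and elasticae is classical \cite{Jur93}.

The matrix of \eqref{eq:roll} is $u$ times a real skew-symmetric matrix of norm one. Hence $v$ is entire in $u$, and $|v|=1$ for real $u$. For complex $u$, the norm of any solution grows at most by the factor $e^{t|\im u|}$ over a time interval of length $t$. Also, $a$ and $c$ are even in $u$ and $b$ is odd. We call a vector function with these parities and with real Taylor coefficients \emph{symmetric}. Define
$$
x(t)=\int_0^t\cos\psi,\qquad z(t)=\int_0^tx\sin\psi,\qquad w(t)=\int_0^tz\sin\psi .
$$
Comparing powers of $u$ in \eqref{eq:roll} gives
\begin{equation}\label{eq:taylor}
\begin{gathered}
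a=1-\frac{x^2}2u^2+\Big(\frac{x^4}{24}+xw-\frac{z^2}2\Big)u^4+\bigo(u^6),\\
b=xu-\Big(\frac{x^3}6+w\Big)u^3+\bigo(u^5),\qquad c=zu^2+\bigo(u^4).
\end{gathered}
\end{equation}
We call $\psi$ \emph{$1$-admissible} on $[0,\tau]$ if $\bar x=x(\tau)>0$ and $z(\tau)=\bar x^2/\sqrt2$. We call it \emph{$2$-admissible} if in addition $w(\tau)=\bar x^3/3$. In the second case,
\begin{equation}\label{eq:jet}
v(\tau,u/\bar x)=\Big(1-\frac{u^2}2+\frac{u^4}8+\bigo(u^6),\ u-\frac{u^3}2+\bigo(u^5),\ \frac{u^2}{\sqrt2}+\bigo(u^4)\Big).
\end{equation}
In the first case, \eqref{eq:jet} holds up to and including the terms of degree two.

We also need a damping factor. For $\eps>0$, let $\chi(u)=1-(1-\sinc^2(\eps u))^3$, where $\sinc y=\sin y/y$. This even entire function equals $1+\bigo(u^6)$ at the origin, and for some $\delta,M>0$,
\begin{equation}\label{eq:chi}
0\le\chi(u)\le1-2\delta\min(1,u^6)\quad\text{on }\R,\qquad
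|\chi(u)|\le\frac{Me^{6\eps|\im u|}}{1+|u|^2}\quad\text{on }\IC .
\end{equation}

\begin{lemma}\label{lem:transfer}
Let $\psi$ be $i$-admissible on $[0,\tau]$ and let $0<C<2\bar x^2/\tau^2$. There is $\delta>0$ such that, for every large $s$, some scheme \eqref{eq:new} satisfies \eqref{eq:damped}, together with \eqref{eq:oc1} if $i=1$ and \eqref{eq:oc2} if $i=2$.
\end{lemma}

\begin{proof}
Choose $\eps>0$ and $y>0$ so small that $\sigma=\tau/\bar x+6\eps$ satisfies $\sigma\sqrt{2C}\sinh y<2y$. Write
$$
\chi(u)v(\tau,u/\bar x)=\Pi(u)+u^6r(u),
$$
where $\Pi$ is the Taylor polynomial of degree five. Then $r$ is entire and symmetric, and $|r(u)|\le M'e^{\sigma|\im u|}$ for some $M'$.

Let $\rho=\sqrt{2C}\,s$. On the strip $|\im\alpha|\le y$ we have $|r(\rho\cos\alpha)|\le M'e^{\sigma\rho\sinh y}$. So the $j$th Chebyshev coefficient of $r$ on $[-\rho,\rho]$ has norm at most $2M'e^{\sigma\rho\sinh y-jy}$. By the choice of $y$, the truncation $r_s$ of the Chebyshev series at degree $2s-12$ has an error on $[-\rho,\rho]$ that is exponentially small in $s$.

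The polynomial $V=\Pi+u^6r_s$ is symmetric, of degree at most $2s-6$. For $|u|\le\rho$ and $\rho\geq 1$ we have $u^6\le\rho^6\min(1,u^6)$. So for large $s$, \eqref{eq:chi} gives
$$
|V(u)|\le1-\delta\min(1,u^6),\qquad-\rho\le u\le\rho .
$$
Define $A,B,D$ by $V(u)=(A(p),uB(p),u^2D(p)/\sqrt2)$ with $p=-u^2/2$, and take $l=Cs^2$. These polynomials have the degrees required in \eqref{eq:new}, and \eqref{eq:jet} gives the order conditions. By \eqref{eq:ABD}, $\IE|R|^2\le|V(u)|^2$ for $|q|\le|u|$, which proves \eqref{eq:damped}.
\end{proof}

\begin{remark}
The constant function $\psi=\arctan\sqrt2$ is $2$-admissible on $[0,\sqrt3]$, with $\bar x=1$. A straight segment thus already gives weak order two with any constant below $2/3$.
\end{remark}

The two optimal curves are the following. For the circle $\psi(t)=t$, we have $x=\sin t$ and $z=(t-\sin t\cos t)/2$. The ratio $z/x^2$ increases from $0$ to $\pi/4>1/\sqrt2$ on $(0,\pi/2]$. So \eqref{eq:C1} has a unique root, and the circle is $1$-admissible on $[0,\theta]$.

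The elastica is given by the pendulum equation
\begin{equation}\label{eq:pend}
\ddot\psi=-\sin\psi,\qquad\psi(0)=0,\qquad\dot\psi(0)=2k,\qquad0\le k\le1/\sqrt2 .
\end{equation}
At the time $\tau$ in \eqref{eq:ell}, its classical parametrization reads $\psi=\bar\psi$, $\dot\psi=2k\cos\varphi$ and $x=\bar x$. Let $t_k$ be the half period, which corresponds to $\varphi=\pi$. On $[0,t_k]$ we have $0\le\psi\le\pi/2$. Differentiation shows that
\begin{equation}\label{eq:zw}
z=\sin\psi-x\dot\psi,\qquad3w=t-x\cos\psi-2z\dot\psi .
\end{equation}
Thus \eqref{eq:C2} says exactly that the elastica is $2$-admissible on $[0,\tau]$.

\begin{lemma}\label{lem:exist}
The system \eqref{eq:C2} has a solution with $0<k<1/\sqrt2$ and $\pi/2<\varphi<\pi$.
\end{lemma}

\begin{proof}
Fix $\varphi\in[\pi/2,\pi]$ and let $\gamma=|\cos\varphi|$. By \eqref{eq:zw},
$$
z(\tau)/\bar x^2=\sin\bar\psi/\bar x^2+2k\gamma/\bar x .
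$$
This vanishes for $k=0$. It is strictly increasing in $k$, because $\bar x$ is positive and decreasing in $k$. For $k=1/\sqrt2$ we have $\sin\bar\psi=\sqrt{1-\gamma^4}\ge1-\gamma^2$ and
$0<\bar x<\int_0^\varphi|\cos\alpha|\,d\alpha=2-\sin\varphi\le1+\gamma$. Therefore, for this $k$,
$$
\sqrt2\,z(\tau)-\bar x^2=\sqrt2\sin\bar\psi+\gamma^2-(\bar x-\gamma)^2>0 .
$$
So there is a unique $k(\varphi)\in(0,1/\sqrt2)$ with $z(\tau)=\bar x^2/\sqrt2$, and it is continuous in $\varphi$. It remains to show that $3w(\tau)-\bar x^3$ changes sign along this curve.

At $\varphi=\pi$ we have $\bar\psi=0$, and \eqref{eq:zw} gives $\dot\psi(\tau)=-\bar x/\sqrt2$. Hence $3w(\tau)-\bar x^3=\tau-\bar x>0$.

At $\varphi=\pi/2$, the function $\psi$ is strictly increasing on $[0,\tau]$. Since $z=\int\tan\psi\;d(x^2/2)$, so is $z/x^2$, and $z<x^2/\sqrt2$ on $(0,\tau)$. Integrating $\dot w=z\dot z/x$ by parts, we obtain
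\[
w(\tau)=\frac{z(\tau)^2}{2\bar x}+\int_0^\tau\frac{z^2}{2x^2}\,\dot x\,dt<\frac{\bar x^3}4+\frac{\bar x^3}{12}=\frac{\bar x^3}3.\qedhere
\]
\end{proof}

\subsection{The stability barriers}

We now show that no method does asymptotically better than these two curves. The first step extracts an entire function from a sequence of methods.

\begin{lemma}\label{lem:limit}
Let $C>0$, suppose that $L_s^{(i)}>Cs^2$ for infinitely many $s$, and set $\sigma=\sqrt{2/C}$. Then there is a symmetric entire function $v^*=(a^*,b^*,c^*)$ with $|v^*(u)|\le e^{\sigma|\im u|}$ that agrees with \eqref{eq:jet} up to degree two. If $i=2$, then for some $\beta\ge0$,
$$
a^*=1-u^2/2+u^4/8+\bigo(u^6),\qquad b^*=u-(\tfrac12+\beta)u^3+\bigo(u^5).
$$
\end{lemma}

\begin{proof}
Take a method in $\mathcal M_s$ satisfying (O$_i$) with $L>Cs^2$, and let $\rho=\sqrt{2C}\,s$. The random polynomial $r(u)=R(-u^2/2,u)=\sum_jr_ju^j$ has degree at most $2s+n$. By continuity, $\IE r(u)^2\le1$ on $[-\rho,\rho]$.

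For $\lambda=-1/2$, $\mu=1$ and $h=u^2$, the exact solution is
$$
X(h)=e^{u\xi-u^2}=1+u\xi+u^2(\xi^2/2-1)+\dots,
$$
with mean $e^{-u^2/2}$. We claim that $r_0=1$ and
$$
\IE r_1=\IE r_1^3=0,\quad\IE r_1^2=1,\quad\IE r_1^4=3,\quad\IE r_2=-\tfrac12,\quad\IE r_1^2r_2=\tfrac12 .
$$
Under (O$_1$) this holds because $r_0,r_1,r_2$ equal the exact coefficients. Under (O$_2$) it follows by comparing coefficients in $\IE(r-1)^j=\IE(X(h)-1)^j+\bigo(u^6)$ for $j=1,\dots,4$. In that case we also get $\IE r_4=1/8$.

The variables $1$, $r_1$ and $(r_1^2-1)/\sqrt2$ are therefore orthonormal. Let $a(u),b(u),c(u)$ be the coordinates of $r(u)$ along them, and set
$$
V_s(u)=\tfrac12(a,b,c)(u)+\tfrac12(a,-b,c)(-u).
$$
This polynomial is symmetric, and $|V_s|\le1$ on $[-\rho,\rho]$ by Bessel's inequality. It agrees with \eqref{eq:jet} up to degree two, and its first component does so up to degree four if $i=2$.

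We apply Bernstein's growth estimate for polynomials bounded on an interval to the scalar products of $V_s$ with unit vectors of $\IC^3$. It gives
$$
|V_s(u)|\le\exp\big((2s+n)\,|\im\arcsin(u/\rho)|\big),\qquad u\in\IC,\ |u|<\rho .
$$
The right-hand side tends to $e^{\sigma|\im u|}$, locally uniformly. By Montel's theorem, a subsequence of $V_s$ converges to an entire function $v^*$ with the required bound and Taylor coefficients. For $i=2$, define $\beta$ by the expansion of $b^*$. Then $|v^*(u)|^2=1-2\beta u^4+\bigo(u^6)$ for real $u$, which forces $\beta\ge0$.
\end{proof}

The second step is a count of zeros, of the kind used to prove Bernstein-type inequalities \cite[Chapter 11]{Boa54}.

\begin{lemma}\label{lem:count}
Let $Z$ and $H$ be even entire functions, real on $\R$, such that
$$
Z(u)=\cos(Tu)+\bigo\big(e^{T|\im u|}/|u|\big),\qquad|H(u)|\le e^{T'|\im u|},\qquad0\le T'<T .
$$
Let $\Delta=Z-\chi H$, with $6\eps=T-T'$. Then $\Delta$ has the sign of $Z$ at every real $u\ne0$ with $|Z(u)|=1$. For large integers $N$, it has the sign $(-1)^N$ at $N\pi/T$, and it has at most $2N$ zeros in $(-N\pi/T,N\pi/T)$, counted with multiplicity.
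\end{lemma}

\begin{proof}
The first claim holds because $|\chi H|<1$ on $\R\setminus\{0\}$. By \eqref{eq:chi}, $\Delta(u)-\cos(Tu)=\bigo(e^{T|\im u|}/|u|)$, which gives the second. For large $N$, we have $|\cos(Tu)|\ge e^{T|\im u|}/4$ on the boundary of the rectangle $[-N\pi/T,N\pi/T]\times[-N,N]$. By Rouch\'e's theorem, $\Delta$ has exactly $2N$ zeros in this rectangle.
\end{proof}

The comparison functions $Z$ come from \eqref{eq:roll}. In the rotating frame $y_1=a\cos\psi-c\sin\psi$, $y_2=a\sin\psi+c\cos\psi$, that system becomes
\begin{equation}\label{eq:frame}
\dot y_1=-ub-\dot\psi y_2,\qquad\dot b=uy_1,\qquad\dot y_2=\dot\psi y_1 .
\end{equation}
Suppose that $\psi(0)=0$. Then $uy_2=\dot\psi b-\int_0^t\ddot\psi b=\bigo(e^{t|\im u|})$. The functions $y_\pm=y_1\pm\mathrm ib$ satisfy $\dot y_\pm=\pm\mathrm iuy_\pm-\dot\psi y_2$ and $y_\pm(0)=1$. Variation of constants yields
\begin{equation}\label{eq:asym}
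y_1(t,u)=\cos(tu)+\bigo\big(e^{t|\im u|}/|u|\big),
\end{equation}
where the constant depends only on bounds for $t$, $\dot\psi$ and $\ddot\psi$.

For the elastica over a half period, $y_1$ is an entire analogue of a Zolotarev polynomial. The next lemma gives its oscillation property.

\begin{lemma}\label{lem:alt}
For \eqref{eq:pend}, let $Z_k(u)=a(t_k,u)=y_1(t_k,u)$. For every large $N$, there are points $0<u_0<\dots<u_{N-3}<N\pi/t_k$ with $Z_k(u_j)=(-1)^j$.
\end{lemma}

\begin{proof}
By \eqref{eq:roll}, \eqref{eq:pend} and \eqref{eq:frame}, the quantity $u^2y_2-u\dot\psi b-c$ is constant in $t$, and hence zero. At $t=t_k$ we have $\psi=0$ and $\dot\psi=-2k$, so $(u^2-1)c=-2kub$. It follows that
$$
S_k(u)=b(t_k,u)/(u^2-1)
$$
is entire, and that $c(t_k,u)=-2kuS_k(u)$. This is also true for $k=0$, where $t_0=\pi$, $Z_0=\cos\pi u$ and $S_0=\sin(\pi u)/(u^2-1)$. Both $Z_k$ and $S_k$ are continuous in $(k,u)$, and
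$$
Z_k^2+\big((u^2-1)^2+4k^2u^2\big)S_k^2=1 .
$$
So $Z_k+\mathrm iS_k$ does not vanish on $\R$, and $Z_k=\pm1$ wherever $S_k=0$. Let $\vartheta_k(u)$ be the continuous argument of $Z_k+\mathrm iS_k$ with $\vartheta_k(0)=0$.

The function $S_0$ is negative on $(0,2)$ and has the sign of $\sin\pi u$ for $u>2$. Thus $\vartheta_0(2)=0$ and $\vartheta_0(N)=(N-2)\pi$. By \eqref{eq:asym}, if $N$ is large then $Z_k(N\pi/t_k)\ne0$ for all $k\in[0,1/\sqrt2]$. Continuity in $k$ now gives
$$
\vartheta_k(N\pi/t_k)>(N-\tfrac52)\pi .
$$
On the other hand, $S_k(u)=-x(t_k)u+\bigo(u^3)$ with $x(t_k)>0$, so $\vartheta_k(u)<0$ for small $u>0$. Hence $\vartheta_k$ takes the values $0,\pi,\dots,(N-3)\pi$ at increasing points of $(0,N\pi/t_k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:opt}]
Apply Lemma \ref{lem:transfer} to the circle on $[0,\theta]$ and to the elastica on $[0,\tau]$. By Theorem \ref{thm:conv}, the resulting schemes have the stated orders, and the local estimates in its proof give (O$_i$). This proves the second assertion and $\liminf L_s^{(i)}/s^2\ge C_i$.

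Suppose now that $L_s^{(i)}>Cs^2$ for some $C>C_i$ and infinitely many $s$. Let $v^*$ and $\sigma$ be given by Lemma \ref{lem:limit}.

\emph{Strong order one.} Here $\bar x=\sin\theta$ and $\sigma\bar x<\theta$. For $\psi(t)=t$, the system \eqref{eq:frame} gives $\ddot y_1=-(1+u^2)y_1$. We apply Lemma \ref{lem:count} with $T=\theta$, $T'=\sigma\bar x$ and
$$
Z(u)=y_1(\theta,u)=\cos\big(\theta\sqrt{1+u^2}\big),\qquad H(u)=a^*(\bar xu)\cos\theta-c^*(\bar xu)\sin\theta .
$$
The vectors $v^*(\bar xu)$ and $v(\theta,u)$ agree up to degree two, so the even function $\Delta$ has a zero of order at least four at the origin. Furthermore, $Z=(-1)^j$ at the $N$ points $((j\pi/\theta)^2-1)^{1/2}$, $1\le j\le N$, which lie in $(0,N\pi/\theta)$. Thus $\Delta$ has at least $4+2(N-1)=2N+2$ zeros in $(-N\pi/\theta,N\pi/\theta)$, a contradiction.

\emph{Weak order two.} Let $(k,\varphi)$ be the chosen solution of \eqref{eq:C2}, so that $\sigma\bar x<\tau<t_k$. We transport $v^*$ along the remaining part of the elastica. That is, let $\tilde v$ solve the differential equations in \eqref{eq:roll} on $[\tau,t_k]$, with $\tilde v(\tau,u)=v^*(\bar xu)$. Let $H(u)$ be the first component of $\tilde v(t_k,u)$. It is even, entire and real on $\R$, and Lemma \ref{lem:count} applies with
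$$
Z=Z_k,\qquad T=t_k,\qquad T'=\sigma\bar x+t_k-\tau<T .
$$
By \eqref{eq:jet} and Lemma \ref{lem:limit},
$$
(\tilde v-v)(\tau,u)=\big(\bigo(u^6),\ -\beta\bar x^3u^3+\bigo(u^5),\ \bigo(u^4)\big).
$$
The difference $\tilde v-v$ solves the same linear system, so it changes only by $\bigo(u^4)$ on $[\tau,t_k]$. Integrating the first equation of \eqref{eq:roll}, and using evenness and $\chi=1+\bigo(u^6)$, we get
$$
\Delta(u)=-\beta'u^4+\bigo(u^6),\qquad\beta'=\beta\bar x^3\int_\tau^{t_k}\cos\psi\,dt\ge0 .
$$
Take the points $u_j$ of Lemma \ref{lem:alt}, so that $\Delta(u_0)>0$. If $\beta'=0$, the origin is a zero of $\Delta$ of order at least six. If $\beta'>0$, it has order four and $\Delta$ also vanishes in $(0,u_0)$ and in $(-u_0,0)$. In both cases there are at least six zeros in $(-u_0,u_0)$.

Finally, $\Delta$ alternates in sign at the $N-1$ points $u_0,\dots,u_{N-3},N\pi/T$. Altogether, it has at least $6+2(N-2)=2N+2$ zeros in $(-N\pi/T,N\pi/T)$. This contradicts Lemma \ref{lem:count}.
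\end{proof}

\end{document}
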